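\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Stable three-dimensional solitons in arbitrarily shallow two-color optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work has shown that an optical lattice stabilizes three-dimensional (3D) solitons of an attractive Bose-Einstein condensate only above a threshold strength. We determine this threshold, up to absolute constant factors, for two-color lattices with any wavenumber ratio $1\le\alpha\le2$, the usual lattice being the case $\alpha=1$. Its order is $\Theta(\alpha)=\inf|m+n\alpha|^{2/(|m|+|n|)}$, taken over integers with $m+n\alpha\ne0$. Below a fixed multiple of $\Theta$, all nodeless solitons of the Gross-Pitaevskii equation are linearly unstable. At every strength above another multiple, orbitally stable solitons exist in an interval of norms. Thus the threshold falls as $1/q$ in the superlattice with $\alpha=1+1/q$. For a dense set of ratios there is \textit{no threshold}, either in the strength or in the norm. The results are proved for both fully dimensional and quasi-2D lattices.
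\end{abstract}

\maketitle

Keeping a 3D soliton from collapsing in a medium with cubic self-attraction is a long-standing problem of nonlinear optics and of the physics of Bose-Einstein condensates (BECs); see the review \cite{review}. Effectively one-dimensional matter-wave solitons were observed more than two decades ago \cite{Li}, but their counterparts in free 3D space are unstable.

One remedy is an optical lattice (OL). Stable 3D solitons were predicted in the cubic lattice \cite{BMS1} and in the quasi-2D one \cite{BMS2,Mih04}. The systematic numerical study by Mihalache \textit{et al.} \cite{Mih05} showed that the cubic lattice works only when its strength $p$ exceeds a value $p_{\rm cr}$ between $1.5$ and $2$, and only above a minimum norm. The threshold was identified there as a generic property of 3D lattice solitons. More recently, Kartashov \cite{Kar} found numerically that incommensurate moir\'e lattices remove the minimum norm. A threshold in depth remained, as stable states were seen only above the localization transition of the linear lattice. Rigorous work on periodic potentials covers the vicinity of the band edge \cite{IW} and unstable multibump states \cite{AW}. He, Ikoma, and Ji \cite{HIJ} recently constructed mountain-pass solutions of small norm. They also obtained local energy minimizers, but under an assumption on the nonlinearity which excludes the pure cubic one in 3D.

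To our knowledge, it has not been established what sets the size of the threshold, or whether a lattice can avoid it. The aim of this work is to answer both questions for two-color lattices, of the kind used in experiments on matter-wave localization \cite{Roati}. The numerically observed threshold of Ref.~\cite{Mih05} is proved to be positive and finite as a special case.

We take the Gross-Pitaevskii equation (GPE) in the normalization of Ref.~\cite{Mih05},
\begin{equation}
i\psi_t=-\tfrac12\Delta\psi-|\psi|^2\psi-V\psi,\qquad
V=\frac p2\sum_{j=1}^{D}\left[\cos(4x_j)+\cos(4\alpha x_j)\right],
\label{GPE}
\end{equation}
with ${\bf x}\in\mathbb R^3$, $p>0$, and $1\le\alpha\le2$. Here $D=3$ for the full lattice and $D=2$ for the quasi-2D one. The amplitude of the potential along each axis is $p$ for every $\alpha$, and $\alpha=1$, $D=3$ is the model of Ref.~\cite{Mih05}. A \textit{nodeless soliton} is a solution $e^{-i\mu t}w({\bf x})$ with $0<w\in H^1(\mathbb R^3)$. Its norm is $N=\int w^2$.

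We say that \textit{stable solitons exist at the norm} $N$ if there is a nonempty set $\mathcal G$ of even nodeless profiles of this norm, compact in $H^1$, with two properties. First, none of them has an exponentially growing linear mode. Second, let $\mathcal O$ be the set generated from $\mathcal G$ by constant phase shifts and, for $D=2$, by shifts along $x_3$. Then, for each $\varepsilon>0$, all solutions that start close enough to $\mathcal O$ in $H^1$ are global and remain within $\varepsilon$ of $\mathcal O$. This is orbital stability in the sense of Ref.~\cite{CL}, and it excludes collapse, decay, and migration through the lattice.

The answer is expressed through the beat wavenumbers of the two colors:
\begin{equation}
\Theta(\alpha)=\inf\left\{|m+n\alpha|^{2/(|m|+|n|)}:\ m,n\in\mathbb Z,\ m+n\alpha\ne0\right\}\in[0,1].
\label{Theta}
\end{equation}

\textbf{Theorem.} \textit{There are absolute constants $c_0,C_0>0$ such that the following holds for $D=2,3$, all $\alpha\in[1,2]$, and all $p>0$.}

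(i) \textit{If $p\le c_0\Theta(\alpha)$, every nodeless soliton has an exponentially growing linear mode.}

(ii) \textit{If $p\ge C_0\Theta(\alpha)$, stable solitons exist at all norms in a nonempty open interval.}

(iii) \textit{If $\Theta(\alpha)=0$, they exist at all norms $0<N<c_0p^{-1/2}$. For any $\alpha$ and $p\ge C_0$, they exist whenever $C_0e^{-c_0\sqrt p}<N<c_0p^{-1/2}$.}

In short, $c_0\Theta\le p_{\rm cr}\le C_0\Theta$. For the single-color lattice, $\Theta=1$. For the periodic superlattice with $\alpha=1+1/q$, $q\in\mathbb N$, every nonzero beat has modulus at least $1/q$, which gives $\Theta=1/q$. Further, $\Theta=0$ exactly for the irrational $\alpha$ with
\[
\limsup_{n\to\infty}\,n^{-1}\ln\left[1/{\rm dist}(n\alpha,\mathbb Z)\right]=\infty .
\]
These ratios form a dense set of measure zero. The effect is nevertheless robust at any given $p$. The set $\{\alpha:\Theta(\alpha)<s\}$ is the union of the sets $0<|m+n\alpha|<s^{(|m|+|n|)/2}$, so it is open and dense. For small $s$ it contains $(1,1+s)$, and its measure is at most $\sum_{j\ge2}8js^{j/2}=O(s)$. Hence a weak lattice stabilizes solitons for an open dense set of ratios, and the fraction of stabilizing ratios is of order $p$.

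The mechanism is that a beat $\eta=m+n\alpha$ produces, in order $|m|+|n|$ of perturbation theory, a slow lattice of depth $\sim p^{|m|+|n|}$, which has to be compared with its own recoil energy $\sim\eta^2$. The proof must control all beats at once, uniformly in $\alpha$. Several of its tools are borrowed. Local minimization behind an energy barrier follows Ref.~\cite{BBJV}, and the Fourier rearrangement with its equality case is that of Refs.~\cite{LS}. Blow-up limits with bounded Morse index are used as in Refs.~\cite{Farina,HIJ}. Ground states of weak quasiperiodic potentials with Diophantine frequencies go back to Kozlov \cite{Kozlov}. Our treatment of arbitrary ratios uses determinants, in the spirit of Ref.~\cite{Jit}. The exponent $2$ in Eq.~(\ref{Theta}) has a counterpart in the almost Mathieu operator at completely resonant phases \cite{Liu}.

It is convenient to rescale, $4{\bf x}\to{\bf x}$, $8t\to t$, $\psi/\sqrt8\to\psi$, which multiplies the norm by $8$, and to set $\lambda=p/32$. Let
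\[
h=-\frac{d^2}{dx^2}-W(x),\qquad W(x)=2\lambda(\cos x+\cos\alpha x),\qquad \mu_0=\inf{\rm spec}\,h\in[-4\lambda,0].
\]
After removal of a uniform phase rotation, the GPE becomes
\begin{equation}
i\psi_t=H\psi-|\psi|^2\psi,\qquad H=-\Delta-\sum_{j\le D}W(x_j)-D\mu_0,
\label{H}
\end{equation}
where $\inf{\rm spec}\,H=0$. It conserves $N[\psi]=\int|\psi|^2$ and $E=Q-P/2$, with $Q[\psi]=\langle\psi,H\psi\rangle$ and $P[\psi]=\int|\psi|^4$. Solitons are $e^{i\omega t}u$ with $Hu+\omega u=u^3$. By elliptic regularity, $u$ is smooth and vanishes at infinity. Below, $c$ and $C$ denote positive absolute constants, and $\|\cdot\|$ is the $L^2$ norm. We often use the following identity, valid for real $\chi$ and $U$:
\begin{equation}
\int\left(|\nabla(\chi g)|^2+U|\chi g|^2\right)=\int\chi^2|\nabla g|^2+\int\chi\,(-\Delta\chi+U\chi)\,|g|^2 .
\label{GS}
\end{equation}
With $g$ a wide cutoff, it shows that a solution of $h\phi=\mu\phi$ lying between two positive constants must have $\mu=\mu_0$.

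We begin with the instability. A perturbation $\psi=e^{i\omega t}(u+f+ig)$ obeys, to first order,
\[
f_t=L_-g,\qquad g_t=-L_+f,\qquad L_-=H+\omega-u^2,\qquad L_+=L_--2u^2 .
\]
For $u>0$, Eq.~(\ref{GS}) shows that $L_-\ge0$, with kernel spanned by $u$. In particular $\omega\ge0$. We recall the variational form of the Vakhitov-Kolokolov criterion \cite{VK}.

\textbf{Lemma 1.} \textit{A nodeless soliton with $\omega>0$ has a growing mode if and only if $\langle f,L_+f\rangle<0$ for some real $f\in H^1$ orthogonal to $u$.}

\textit{Proof.} The essential spectrum of $L_-$ lies in $[\omega,\infty)$, so $L_-$ is invertible on $u^\perp$. A mode $(f,g)e^{\sigma t}$ with $\sigma\ne0$ has $0\ne f\perp u$ and $\langle f,L_+f\rangle=-\sigma^2\langle f,L_-^{-1}f\rangle$. This gives the ``only if'' part.

Conversely, minimize $\langle f,L_+f\rangle$ on $u^\perp$ subject to $\langle f,L_-^{-1}f\rangle=1$. Since $\|f\|^4\le\langle f,L_-f\rangle$ and $u$ is bounded, the infimum is finite and minimizing sequences are bounded in $H^1$. The term $\int u^2f^2$ is weakly continuous, so a negative infimum $-\sigma^2$ is attained. The minimizer $f$ and $g=-L_+f/\sigma$ form a mode with $\sigma>0$. $\square$

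The next statement shows that only the flatness of the linear ground state matters, regardless of the scales on which it varies.

\textbf{Lemma 2.} \textit{There is an absolute $\epsilon_0>0$ such that, if $H\Phi=0$ has a solution with $|\Phi-1|\le\epsilon_0$, then every nodeless soliton has a growing mode.}

\textit{Proof.} Otherwise Lemma 1 gives a sequence of lattices with $\Phi_n\to1$ uniformly, and solitons $u_n$ for which either $\omega_n=0$, or $L_+\ge0$ on $u_n^\perp$. With $a_n=\Phi_n^2$ and $v_n=u_n/\Phi_n$,
\[
-\nabla\cdot(a_n\nabla v_n)+\omega_na_nv_n=a_n^2v_n^3 .
\]
Translation and the scaling $v\to v({\bf x}/M)/M$, $\omega\to\omega/M^2$ preserve the form of this equation. We may thus assume $\max v_n=v_n(0)=1$, and then $0\le\omega_n\le a_n(0)$. By the De Giorgi-Nash and Caccioppoli estimates \cite{GT}, a subsequence converges, locally uniformly and weakly in $H^1_{\rm loc}$, to a solution of
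\[
-\Delta v+\omega v=v^3,\qquad 0<v\le1 .
\]
The equation $-\Delta v=v^3$ has no positive solution in $\mathbb R^3$ \cite{GSp}. Hence $\omega>0$, and the second alternative holds for large $n$. Using Eq.~(\ref{GS}) and passing to the limit, we get
\begin{equation}
\mathcal Q(g):=\int\left(|\nabla g|^2+\omega g^2-3v^2g^2\right)\ge0\quad\text{for all real }g\in C_c^\infty\text{ with }\int vg=0 .
\label{lim}
\end{equation}
(For finite $n$, the constraint $\int a_nv_ng=0$ is restored by adding to $g$ a vanishing multiple of a fixed test function.)

By Eq.~(\ref{lim}), $\mathcal Q$ cannot be negative on two functions with disjoint supports. Therefore $\mathcal Q\ge0$ on test functions supported outside some ball. For $g=v\zeta^2$ this reads $\int v^4\zeta^4\le2\int v^2\zeta^2|\nabla\zeta|^2$, whence $\int v^4\zeta^4\le4\int|\nabla\zeta|^4$. Taking $\zeta$ to be the cutoff of an expanding shell, we find $v\in L^4$. As $\nabla v$ is bounded, $v$ vanishes at infinity. Since $\omega>0$, it then decays exponentially, together with its derivatives.

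By density, Eq.~(\ref{lim}) now applies to $g=\frac32v+{\bf x}\cdot\nabla v$, which is orthogonal to $v$. However, $(-\Delta+\omega-3v^2)g=-2\omega v-v^3$, so that $\mathcal Q(g)=-\frac34\int v^4<0$. This is a contradiction. $\square$

To construct a flat ground state, consider the set of beats $\Gamma=\mathbb Z+\alpha\mathbb Z$. The \textit{order} $\ell(\eta)$ of a beat is the least value of $|m|+|n|$ with $m+n\alpha=\eta$. There are at most $4j$ beats of order $j\ge1$, and $\eta^2\ge\Theta^{\ell(\eta)}$ for $\eta\ne0$. We write $\Gamma_\rho=\{\eta:\ell(\eta)<\rho\}$. A nonzero beat is called \textit{leading} if all nonzero beats of lower order have a larger modulus. For example, $\eta=1$ is leading. A beat of least order among those with $0<|\eta|\le s$ is leading as well. It follows that $\Theta$ is the infimum of $|\eta|^{2/\ell(\eta)}$ over leading beats with $|\eta|\le1$.

\textbf{Lemma 3.} \textit{If $\rho$ is the order of a leading beat, then}
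\begin{equation}
|\eta|\ge\frac1{2\rho}\ \ \text{for }\eta\in\Gamma_\rho\setminus\{0\},\qquad
\prod_{\eta\in\Gamma_\rho\setminus\{0\}}\max(1,4\eta^{-2})\le e^{32\rho}.
\label{arith}
\end{equation}

\textit{Proof.} Fix shortest representations $\eta_*=m_*+n_*\alpha$ of the leading beat and $\eta=m+n\alpha$ of each $\eta\in\Gamma_\rho\setminus\{0\}$. No vector $s(m_*,n_*)$ with $0<|s|<1$ is integer, as it would give a smaller beat of lower order. Hence the integer
\[
J(\eta)=n_*m-m_*n=n_*\eta-n\eta_*
\]
is nonzero, and $|J(\eta)|\le2\rho|\eta|$. This proves the first bound. For the same reason, two vectors $(m,n)$ with equal $J$ are at $\ell^1$ distance at least $\rho$. They lie on a line inside a ball of diameter less than $2\rho$, so each value of $J$ occurs at most twice. The product is therefore at most $\prod_{j=1}^{4\rho}(4\rho/j)^8\le e^{32\rho}$. $\square$

\textbf{Lemma 4.} \textit{Let $K=160e^{32}$. If $0<\lambda\le\Theta/(64K)$, the equation $h\phi=\mu_0\phi$ has a solution with $|\phi-1|\le20K\lambda/\Theta$.}

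\textit{Proof.} First let $\alpha$ be rational, and put $\epsilon=K\lambda/\Theta$. We treat the larger range $\epsilon\le1/16$. The positive periodic ground state $\phi=\sum_{\kappa\in\Gamma}\phi_\kappa e^{i\kappa x}$, normalized by $\phi_0=1$, depends continuously on $\lambda$. We shall show that
\begin{equation}
\sup|\phi-1|\le\tfrac13\quad\Longrightarrow\quad|\phi_\kappa|\le\epsilon^{\ell(\kappa)}\ \text{ for all }\kappa .
\label{boot}
\end{equation}
The right-hand side implies $|\phi-1|\le\sum_{j\ge1}4j\epsilon^j\le5\epsilon<1/3$. By continuity from $\lambda=0$, the bound $|\phi-1|\le5\epsilon$ then holds in the whole range.

In Fourier space, $h-\mu_0$ is the matrix $M=\kappa^2-\mu_0-\lambda A$, where $A$ is the sum of the four shifts by $\pm1,\pm\alpha$. Let $M_U$ be its restriction to a finite set $U\subset\Gamma\setminus\{0\}$. Let $T$ be the restriction to $U$ of multiplication by $1/\phi$, so that $T\ge1/\max\phi$. For $f$ with frequencies in $U$, Eq.~(\ref{GS}) and Parseval's identity give
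\[
\langle f,M_Uf\rangle={\rm mean}\left(\phi^2|(f/\phi)'|^2\right)\ge(\min\phi)^2\sum_{\kappa\in U}\kappa^2|(Tf)_\kappa|^2 .
\]
Since $\min\phi/\max\phi\ge1/2$, the min-max principle shows that the $j$th eigenvalue of $M_U$ is at least one quarter of the $j$th smallest of the numbers $\kappa^2$, $\kappa\in U$. Thus $G=M_U^{-1}$ exists and is positive. By eigenvalue interlacing, each $L\times L$ principal submatrix $G_\gamma$ obeys
\begin{equation}
0<\det G_\gamma\le4^L\,\Pi_U,\qquad\Pi_U=\prod_{\kappa\in U}\max(1,\kappa^{-2}).
\label{minor}
\end{equation}

Now fix $\kappa\ne0$. Let $\rho$ be the least order of a beat with $0<|\eta|\le2|\kappa|$, and take $U=\kappa+\Gamma_\rho$. That beat is leading, and $4\kappa^2\ge\Theta^\rho$. Also $\rho\le\ell(\kappa)$, so $0\notin U$. Every nonzero $\eta\in\Gamma_\rho$ has $|\eta|>2|\kappa|$, hence $|\kappa+\eta|\ge|\eta|/2$. Lemma 3 gives
\begin{equation}
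\Pi_U\le4\,(e^{32}/\Theta)^\rho .
\label{Pi}
\end{equation}

Solve the equation $M\phi=0$ in $U$ for $\phi_\kappa$, in terms of the coefficients outside $U$. By Cramer's rule, with each cofactor expanded over self-avoiding paths,
\[
\phi_\kappa=\sum_\gamma\lambda^L\,\frac{\det M_{U\setminus\gamma}}{\det M_U}\,\phi_z=\sum_\gamma\lambda^L\det G_\gamma\;\phi_z .
\]
Here $\gamma$ starts at $\kappa$, makes $L$ steps of the four kinds, visits $L$ distinct points of $U$, and ends at $z\notin U$. The second equality is Jacobi's identity for complementary minors. There are at most $4^L$ such paths, and they have $L\ge\rho$ and $\ell(z)\ge\ell(\kappa)-L$.

The number $S=\sup_\kappa|\phi_\kappa|\epsilon^{-\ell(\kappa)}$ is finite, because $\phi$ is periodic and entire, while $\ell(\kappa)\le|\kappa|+{\rm const}$ for rational $\alpha$. Equations (\ref{minor}) and (\ref{Pi}) yield, for every $\kappa\ne0$,
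\[
|\phi_\kappa|\epsilon^{-\ell(\kappa)}\le4S\sum_{L\ge1}\left(\frac{16e^{32}\lambda}{\epsilon\Theta}\right)^L=\frac49S .
\]
Therefore $S=\phi_0=1$, which proves Eq.~(\ref{boot}).

For irrational $\alpha$, take fractions $\alpha'\to\alpha$ with denominators $q$ and $|\alpha-\alpha'|\le q^{-2}$. A nonzero $\eta'=m+n\alpha'$ has $|\eta'|\ge1/q$. If $|n|\le q$, then $|m+n\alpha|\le2|\eta'|$. If $|n|>q$, then $|\eta'|^{2/(|m|+|n|)}\ge q^{-2/q}>1/4$. Thus $\Theta(\alpha')\ge\Theta(\alpha)/4$, and the ground states for $\alpha'$ satisfy the asserted bound. A subsequence converges in $C^2_{\rm loc}$ to a solution of $h\phi=\mu\phi$ with the same bound, which forces $\mu=\mu_0$. $\square$

Part (i) of the Theorem follows by applying Lemma 2 to $\Phi=\prod_{j\le D}\phi(x_j)$.

We proceed to the stable solitons, which will be obtained as local energy minimizers. Two inputs are required: an inequality that prevents collapse, and a trial function that prevents spreading.

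\textbf{Lemma 5.} \textit{Suppose that, for some $\Omega,N_+>0$ and all $u\in H^1$,}
\begin{equation}
P[u]\le\frac{\left(Q[u]+\Omega N[u]\right)^2}{2\Omega N_+}.
\label{GN}
\end{equation}
\textit{Let $N[u_0]=1$ and $Q[u_0]\le\Omega$. Then stable solitons exist at all norms with $2Q[u_0]/P[u_0]<N<N_+$.}

\textit{Proof.} Put $Q_*=\Omega N_+$ and fix $N'\in(N,N_+)$. By Eq.~(\ref{GN}), $E\ge Q-(Q+\Omega N')^2/(4Q_*)$ when $N[u]\le N'$. Thus there is a barrier: for some $b>0$,
\begin{equation}
E[u]>0\quad\text{if }N[u]\le N'\text{ and }Q_*-b\le Q[u]\le Q_* .
\label{wall}
\end{equation}
Let $E_*=\inf\{E[u]:N[u]=N,\ Q[u]\le Q_*\}$. It is finite, and the function $\sqrt Nu_0$ shows that it is negative.

The potential need not be periodic, so we also consider its translates and their limits. Let $Q_\theta$ and $E_\theta$ be the functionals with arbitrary phases $\theta\in\mathbb T^{2D}$ inserted in the $2D$ cosines. Let $u^\#$ be the function whose Fourier transform is $|\hat u|$. The cosines act as shifts of $\hat u$, and $P[u]$ is proportional to $\|\hat u*\hat u\|^2$. Hence
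\begin{equation}
N[u^\#]=N[u],\qquad0\le Q[u^\#]\le Q_\theta[u],\qquad P[u^\#]\ge P[u].
\label{rearr}
\end{equation}
We claim that, if $N[u]\le N$ and $Q_\theta[u]\le Q_*$, then
\begin{equation}
E_\theta[u]\ge\frac{N[u]}N\,E_*,\quad\text{strictly if }0<N[u]<N .
\label{sub}
\end{equation}
By Eq.~(\ref{rearr}) it suffices to take $\theta=0$ and $E[u]<0$. For $s>1$ we have $E[su]<s^2E[u]<0$. Thus $su$ cannot reach the barrier while its norm is at most $N$. The choice $s^2=N/N[u]$ gives Eq.~(\ref{sub}).

Consider any sequence with
\begin{equation}
N[u_n]\to N,\qquad Q[u_n]\le Q_*,\qquad E[u_n]\to E_* .
\label{seq}
\end{equation}
It is bounded in $H^1$. For large $n$, $Q[u_n]\le Q_*-b$ and $P[u_n]\ge|E_*|$. By Lions' lemma \cite{Lions}, there are shifts ${\bf y}_n$ such that, along a subsequence, $u_n(\cdot+{\bf y}_n)\rightharpoonup u\ne0$. We may assume that the phases of the shifted potential converge to some $\theta$. By weak convergence and the Brezis-Lieb lemma \cite{BL}, each of $N$, $Q_\theta$, $P$ splits, up to $o(1)$, into its values on $u$ and on $r_n=u_n(\cdot+{\bf y}_n)-u$. Applying Eq.~(\ref{sub}) to $r_n$ gives $E_\theta[u]\le N[u]E_*/N$. Applying it to $u$ then gives $N[u]=N$ and $E_\theta[u]=E_*$. So $r_n\to0$ in $L^2$, hence in $L^4$, and, by convergence of the energy, in $H^1$.

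We next identify the limit. Both $u$ and $|u|$ minimize $E_\theta$, and the constraint on $Q_\theta$ is inactive. They solve the stationary equation with $\omega N=P[u]/2-E_*>0$. Hence $|u|>0$ and $u=e^{i\vartheta}|u|$, since $u$ lies in the kernel of the corresponding $L_-$. We remove the constant phase. As $\omega>0$, $u$ decays exponentially \cite{Agmon}, so $\hat u$ is analytic and nonzero almost everywhere.

By Eq.~(\ref{rearr}), the real even function $w=u^\#$ minimizes $E$, and $P[w]=P[u]$. Its stationary equation expresses $(|\xi|^2+\omega-D\mu_0)\hat w$ as a sum of nonnegative shifts of $\hat w$ and a positive multiple of $\hat w*\hat w*\hat w$. Therefore $\hat w>0$ everywhere, and $\hat u=\hat we^{i\varphi}$ with a smooth real $\varphi$. The equality $P[w]=P[u]$ means that $|\hat u*\hat u|=\hat w*\hat w$. So $\varphi(\xi)+\varphi(\xi'-\xi)$ is independent of $\xi$ for each $\xi'$, which makes $\nabla\varphi$ constant. Thus $u$ is a translate of $w$, and $w>0$.

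Absorbing this translation into ${\bf y}_n$, we have $Q_\theta[w]=Q[w]$. The integrals of $w^2\cos x_j$ and $w^2\cos\alpha x_j$ are positive, and those with sines vanish. Consequently $\theta=0$, so the first $D$ components of ${\bf y}_n$ tend to zero modulo $2\pi$. Let $\mathcal G$ be the set of minimizers with $w>0$ and $\hat w>0$. We have shown that every sequence (\ref{seq}) has a subsequence with
\begin{equation}
u_n(\cdot+{\bf y}_n)\to e^{i\vartheta}w\ \text{ in }H^1,\qquad w\in\mathcal G,\qquad{\bf y}_n\in(2\pi\mathbb Z)^D\times\mathbb R^{3-D}.
\label{comp}
\end{equation}

In particular, $\mathcal G$ is nonempty. If $u_n\in\mathcal G$, evenness and Eq.~(\ref{comp}) imply $\|w(\cdot-{\bf y}_n)-w(\cdot+{\bf y}_n)\|\to0$. This forces ${\bf y}_n\to0$, so $\mathcal G$ is compact. A nonzero $L^2$ function cannot be even about two different points. By compactness, there is $\varepsilon_1>0$ such that
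\begin{equation}
\|w(\cdot-{\bf y})-e^{i\vartheta}w'\|\ge\varepsilon_1\quad\text{for all }w,w'\in\mathcal G,\ \vartheta\in\mathbb R,\ |{\bf y}|\ge2\pi .
\label{sep}
\end{equation}

The GPE is locally well posed in $H^1$, and a solution continues as long as it is bounded there \cite{Caz}. For data near $\mathcal O$, the conservation laws and Eq.~(\ref{wall}) keep $Q<Q_*$, so the solution is global. Suppose that solutions $\psi_n$, whose initial distance from $\mathcal O$ tends to zero, reach a fixed distance $\varepsilon<\varepsilon_1/2$ at times $t_n$. Then $u_n=\psi_n(t_n)$ satisfies Eq.~(\ref{seq}), and hence Eq.~(\ref{comp}). By Eq.~(\ref{sep}), the first $D$ components of ${\bf y}_n$ vanish for large $n$. So the distance from $u_n$ to $\mathcal O$ tends to zero, a contradiction. Finally, local minimality gives $L_+\ge0$ on $w^\perp$, and Lemma 1 excludes growing modes. $\square$

The first input is obtained by eliminating all beats of order lower than a given leading one.

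\textbf{Lemma 6.} \textit{If $\rho$ is the order of a leading beat, then Eq.~(\ref{GN}) holds with}
\begin{equation}
\Omega=(256\rho^2\lambda)^\rho,\qquad N_+=c\,\Omega^{-1/2}.
\label{Omega}
\end{equation}

\textit{Proof.} The Gagliardo-Nirenberg inequality gives $P[g]\le C\Omega^{-1/2}(\|\nabla g\|^2+\Omega\|g\|^2)^2$. It is thus enough to write $u=Fg$, with $c\le F\le C$, so that
\begin{equation}
Q[u]+\Omega N[u]\ge c\left(\|\nabla g\|^2+\Omega\|g\|^2\right).
\label{coerc}
\end{equation}
Put $\nu=16\rho^2\lambda$. If $\nu>1/16$, then $\Omega\ge256\lambda$. Since $H\ge-\Delta-12\lambda$, we can take $F=1$.

If $\nu\le1/16$, let $\mu_\rho\le0$ be the lowest eigenvalue of $\kappa^2-\lambda A$ restricted to $\Gamma_\rho$. By the Perron-Frobenius theorem, its eigenvector $\chi_\kappa$ is positive and even, so $\chi=\sum\chi_\kappa e^{i\kappa x}$ is real. Testing $h$ on $\chi$ times a wide cutoff gives $\mu_0\le\mu_\rho$. By Eq.~(\ref{arith}), each $\chi_\kappa$ with $\kappa\ne0$ is at most $\nu$ times the largest of its four neighbors. Hence the maximum is at $\kappa=0$. Normalizing it to $1$ and iterating, we get $\chi_\kappa\le\nu^{\ell(\kappa)}$, and so $|\chi-1|\le5\nu<1/3$.

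The residual $(h-\mu_\rho)\chi$ comes only from coefficients of order $\rho-1$. Its modulus is at most $4\lambda\cdot4\rho\,\nu^{\rho-1}\le\nu^\rho$. With $F=\prod_{j\le D}\chi(x_j)$, Eq.~(\ref{GS}) gives
\[
Q[u]\ge\int F^2|\nabla g|^2-\tfrac92\nu^\rho N[u].
\]
Since $\Omega\ge16\nu^\rho$, Eq.~(\ref{coerc}) follows. $\square$

For the second input, we show that each beat erects a row of barriers which trap a wave packet. No smallness of $\lambda$ is needed, because all contributions of higher order have a favorable sign. Write $Q_1[f]=\langle f,(h-\mu_0)f\rangle$. For a beat $\eta$ of order $\rho$ with $0<\delta=|\eta|\le1$, set
\begin{equation}
B=(1+\lambda)\left[\frac\lambda{300(1+\lambda)}\right]^\rho,\qquad X=\frac B{\delta^2}.
\label{BX}
\end{equation}

\textbf{Lemma 7.} \textit{There is an absolute $X_0\ge3$ such that, for $X\ge X_0$, some $f\in H^1(\mathbb R)$ satisfies}
\[
\|f\|=1,\qquad\int|f|^4\ge\delta/7,\qquad Q_1[f]\le\tau:=\delta^2e^{-\sqrt X/8}.
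\]

\textit{Proof.} Let $z_j=(2j+1)\pi/\delta$. We first prove that
\begin{equation}
Q_1[f]\ge B\|f\|^2\quad\text{if $f$ is supported in }|x-z_j|\le1/(4\delta).
\label{barrier}
\end{equation}
Take $\|f\|=\|\hat f\|=1$ and $s=4(1+\lambda)$. We may assume $Q_1[f]\le s$, as $B\le s$. Then $\|f'\|^2\le2s$, so at least half of the weight of $|\hat f|^2$ lies in $I=\{|\xi|\le2\sqrt s\}$.

In Fourier space, the resolvent $R=(h-\mu_0+s)^{-1}$ has the convergent expansion $\sum_{L\ge0}d^{-1}(\lambda Ad^{-1})^L$, where $d(\xi)=\xi^2-\mu_0+s$. Thus
\[
(R\hat f)(\xi)=\sum_{\kappa\in\Gamma}R_\kappa(\xi)\hat f(\xi+\kappa),\qquad R_\kappa\ge0 .
\]
The $\rho$ steps leading from $0$ to $\eta$ can be ordered so that all partial sums lie in $[-2,2]$: move toward zero for as long as steps of both signs remain. For $\xi\in I$ we have $d\le12s$ along this path, so $R_\eta(\xi)\ge(12s)^{-1}(\lambda/12s)^\rho$.

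Jensen's inequality gives $\langle\hat f,R\hat f\rangle\ge1/s-Q_1[f]/s^2$, whereas $\langle|\hat f|,R|\hat f|\rangle\le1/s$. The difference of these two forms is a sum of nonnegative terms. Keeping only $\kappa=\eta$ and $\xi\in I$,
\[
\frac{Q_1[f]}{s^2}\ge\frac1{12s}\left(\frac\lambda{12s}\right)^\rho\int_I\left[|\hat f(\xi)\hat f(\xi+\eta)|-{\rm Re}\,\overline{\hat f(\xi)}\hat f(\xi+\eta)\right]d\xi .
\]
On the support of $f$ we have $|e^{-i\eta x}+1|\le1/4$. Hence $\hat f(\xi+\eta)=-\hat f(\xi)+k(\xi)$ with $\|k\|\le1/4$. The integrand is at least $2|\hat f|^2-2|\hat fk|$, so the integral is at least $\sqrt2\,(1/\sqrt2-1/4)>1/2$. Therefore $Q_1[f]\ge(s/24)(\lambda/12s)^\rho\ge B$, which is Eq.~(\ref{barrier}).

Now let $g$ be the normalized Dirichlet ground state of $h$ on $(-Y,Y)$, extended by zero. Its eigenvalue is $\mu_0+o_Y$, where $o_Y\to0$ as $Y\to\infty$; we take $o_Y\le B/2$. By Eq.~(\ref{GS}), for real Lipschitz $\zeta$,
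\begin{equation}
Q_1[\zeta g]=o_Y\|\zeta g\|^2+\|\zeta'g\|^2 .
\label{IMS}
\end{equation}
Let $m(y)$ be the integral of $g^2$ over the points within distance $y$ of the set $\{z_j\}$, and put $r=2/\sqrt B$. Choose $\zeta$ equal to $1$ up to distance $y$, and falling linearly to zero at distance $y+r\le1/(4\delta)$. Equations (\ref{barrier}) and (\ref{IMS}) give
\[
\tfrac12B\,m(y)\le\tfrac14B\left[m(y+r)-m(y)\right],
\]
that is, $m(y+r)\ge3m(y)$. Hence $m(r)\le3^{1-j_*}$, where $j_*=\lfloor\sqrt X/8\rfloor$.

Take a partition $\sum\zeta_j^2=1$ with $\zeta_j$ supported in $[z_j-r,z_{j+1}+r]$, such that $\sum\zeta_j'^2$ is at most $r^{-2}$ within distance $r$ of $\{z_j\}$ and vanishes elsewhere. For large $Y$, summing Eq.~(\ref{IMS}) gives
\[
\sum_jQ_1[\zeta_jg]\le o_Y+\tfrac14B\,3^{1-j_*}\le B\,3^{-j_*}.
\]
As $\sum\|\zeta_jg\|^2=1$, some $f=\zeta_jg/\|\zeta_jg\|$ has $Q_1[f]\le3X\delta^2\,3^{-\sqrt X/8}$. This is at most $\tau$ for large $X$, because $3>e$. The support of $f$ is shorter than $7/\delta$, so the Cauchy-Schwarz inequality gives $\int f^4\ge\delta/7$. $\square$

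We can now complete the proof of the Theorem. For $D=3$, take $u_0=f(x_1)f(x_2)f(x_3)$. For $D=2$, replace the last factor by a normalized Gaussian $f_0$ with $\|f_0'\|^2=\tau$, for which $\int f_0^4=\sqrt{\tau/\pi}$. In both cases $Q[u_0]\le3\tau$ and $P[u_0]\ge c\,\delta^2\sqrt\tau$. Hence
\begin{equation}
\frac{2Q[u_0]}{P[u_0]}\le N_-:=C\delta^{-1}e^{-\sqrt X/16}.
\label{Nminus}
\end{equation}
If $\eta$ is leading, we take $\Omega$ from Eq.~(\ref{Omega}) and note that $3\tau\le3B/X\le B\le\Omega$. By Lemma 5, stable solitons exist for $N_-<N<N_+$, where
\begin{equation}
\frac{N_-}{N_+}=C\left(\frac\Omega{\delta^2}\right)^{1/2}e^{-\sqrt X/16}.
\label{ratio}
\end{equation}
It remains to choose the beat.

For large $\lambda$, take $\eta=1$. Then $X=\lambda/300$ and $\Omega=256\lambda$, so the ratio (\ref{ratio}) is less than $1$ once $\lambda$ exceeds an absolute constant $\lambda_1$. This proves (ii) for $\lambda\ge\lambda_1$, and the second statement of (iii).

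Next, let $\lambda\le\lambda_1$ and $\lambda\ge2K_1\Theta$, where the absolute constant $K_1$ is to be chosen. There is a leading beat with $\delta\le1$ and $\delta^{2/\rho}\le\lambda/K_1$. With $b_1=[300(1+\lambda_1)]^{-1}$, we have $B\ge(b_1\lambda)^\rho$, and so $X\ge(b_1K_1)^\rho$. If $b_1K_1\ge e$, it follows that $\rho\le\ln X$, and
\[
\frac\Omega{\delta^2}\le X\left(\frac{256\rho^2}{b_1}\right)^\rho\le\exp\left[O(\ln X\,\ln\ln X)\right].
\]
The ratio (\ref{ratio}) thus tends to zero as $X\to\infty$, uniformly in the remaining parameters. Since $X\ge b_1K_1$, a sufficiently large $K_1$ completes the proof of (ii).

Finally, let $\Theta=0$ and fix any $\lambda>0$. There are beats with $\delta^{1/\rho}\to0$. Along this sequence, eventually $B\ge\delta$, so $X\ge1/\delta$, and both $N_-$ and $\tau$ tend to zero. We combine these trial functions with Lemma 6 for $\rho=1$, that is, with the fixed values $\Omega=256\lambda$ and $N_+=c\lambda^{-1/2}$. Lemma 5 then covers every norm $0<N<N_+$. This proves the first statement of (iii), and the Theorem. $\square$

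In conclusion, the lattice strength needed to stabilize 3D solitons is set by the beats that the lattice contains. In two-color lattices it is of order $\Theta(\alpha)$. The threshold of the single-color OL can therefore be lowered by an arbitrary factor in periodic superlattices, and removed completely, along with the minimum norm, in suitable quasiperiodic ones.

The analysis has limits. It does not give useful numerical values of $c_0$ and $C_0$, and it does not describe the range $c_0\Theta<p<C_0\Theta$. It does not show that $\mathcal G$ consists of a single profile. Vortices, sign-changing solitons, and twisted lattices are not treated.

For an experimental estimate we add a formal argument, which is not part of the proof. If $\alpha=1+\delta$ with small $\delta$, the potential along each axis in Eq.~(\ref{GPE}) is $p\cos(2\delta x)\cos[(4+2\delta)x]$. Second-order averaging replaces it by $(p^2/32)\cos(4\delta x)$ plus a constant, which rescales to a single-color lattice of strength $p^2/(32\delta^2)$. The threshold found in Ref.~\cite{Mih05} then suggests $p_{\rm cr}\approx(7\text{--}8)\,\delta$, with solitons that hold $1/\delta$ times more atoms. For $^7$Li with the parameters of that work and a $5\%$ detuning, this means $p_{\rm cr}\approx0.4$ and about $10^3$ atoms, compared with $p_{\rm cr}>1.5$ and about $60$ atoms in the single-color lattice.

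\end{document}
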